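\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wasserstein rates in the Central Limit Theorem\\ via a hyperbolic tangent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bonis's bound on the Wasserstein distance of order $p \geq 2$ between a normalized sum of independent random vectors and the Gaussian measure. Earlier proofs truncate an exchangeable pair, expand the score of the smoothed sum in Hermite tensors and estimate the series by hypercontractivity. We replace these steps by one exact identity, which expresses the conditional mean of a summand through a hyperbolic tangent. The estimates then reduce to the inequalities $|\tanh \theta| \leq \min(1,|\theta|)$ and $|\tanh \theta - \theta| \leq |\theta|^3$. Together with a transport inequality of Fang, Su, Wang and Wang, whose proof we include, this gives the theorem for all its exponents, with constants free of the dimension and with one of its three error terms removed.
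\end{abstract}

\section{Introduction}

Smoothing is a standard way to compare a probability measure $\nu$ on $\RR^d$ with the standard Gaussian measure $\gamma$. Draw $S$ from $\nu$, let $(B_t)_{t \geq 0}$ be an independent Brownian motion and observe $Y_t = tS + B_t$. If $\nu = \gamma$, then $S$ and $B_t$ have the same conditional mean given $Y_t$. In general, the difference
\[
u_t = \EE[S - B_t \mid Y_t]
\]
is a rescaled score of the law of $Y_t$ relative to a Gaussian law. By an argument of Otto and Villani \citep{OV}, a weighted time integral of its $L^p$ norm bounds the Wasserstein distance $W_p(\nu,\gamma)$. The difficulty is to estimate $u_t$.

Ledoux, Nourdin and Peccati \citep{LNP} did so for measures with a Stein kernel. To treat sums of independent vectors under moment conditions only, Bonis \citep{Bonis15,Bonis20} used Stein's exchangeable pairs \citep{Stein}. He resamples one summand, subject to a truncation depending on $t$, and represents the score by an infinite series of Hermite tensors. The series is controlled by hypercontractivity, its terms are bounded order by order, and an approximation argument removes the regularity assumed along the way. This expansion was adapted to dependent variables in \citep{FK,ZX}. The work closest to ours is that of Fang, Su, Wang and Wang \citep{FSWW}. They sharpen the Otto--Villani step by using the fact that $u$ is a martingale, and they improve the dependence on the dimension by Bessel's inequality. Their estimate of $u_t$ still goes through the truncated pair, the Hermite series and hypercontractivity.

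We show that none of these three is needed. Suppose that $S = \sum_i \xi_i$ has independent centered summands, let $\xi_i'$ be an independent copy of $\xi_i$ and let $D_i = (\xi_i - \xi_i')/2$. Once everything but the sign of $D_i$ is revealed, $Y_t$ is an observation of a fair sign in Gaussian noise. The conditional mean of such a sign is a hyperbolic tangent, which leads to
\begin{equation}
\label{eq:intro}
u_t = \EE\Big[\,2\sum_{i} D_i \tanh\big(\ip{D_i}{B_t} + t|D_i|^2\big) - B_t \;\Big|\; Y_t\Big].
\end{equation}
Since $\tanh$ is bounded, large summands need no truncation. If $S$ has identity covariance, the linear part of $\tanh$ cancels $B_t$ on average, and the remainder is cubic. From these two facts we derive the main result of \citep{Bonis15}, stated there as Theorem~1.

\begin{theorem}[Bonis]
\label{thm:CLT}
Let $n \geq 2$ and let $X_1,\dots,X_n$ be independent random vectors in $\RR^d$, each with mean $0$ and covariance $I_d$. Write $\nu_n$ for the law of $n^{-1/2}\sum_{i=1}^n X_i$. Let $p \geq 2$ and $q \in [0,2]$ satisfy $\sum_{i=1}^n \EE|X_i|^{p+q} < \infty$, and let $m, m' \in (0,\min(4,p+q)-2]$. Then
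\begin{multline*}
W_p(\nu_n,\gamma) \leq C_p\, n^{-1/2} \bigg( n^{-q/(2p)} \Big(\sum_{i=1}^n \EE|X_i|^{p+q}\Big)^{1/p} \\
+ n^{-m/4} \Big(\sum_{i=1}^n \EE|X_i|^{2+m}\Big)^{1/2} + \sum_{i=1}^n r_i \bigg),
\end{multline*}
where $C_p$ depends only on $p$ and, with $A_i = \|\EE[X_iX_i^T|X_i|^{m'}]\|_{HS}$,
\[
r_i = \begin{cases}
n^{-(1+m')/2}\,(1-m')^{-1} A_i & \text{if } m' < 1,\\
n^{-1} A_i \log n & \text{if } m' = 1,\\
n^{-1} (m'-1)^{-1} d^{1/2 - 1/(2m')} A_i^{1/m'} & \text{if } m' > 1.
\end{cases}
\]
\end{theorem}

Our proof gives slightly more: the sum of the $r_i$ can be deleted, and the covariances need only average to $I_d$. For $q=m=2$, this stronger form is contained in Proposition~3.1 of \citep{FSWW}. For identically distributed summands, it has the following consequences.
\begin{itemize}
\item With $p=q=m=2$, we get $W_2(\nu_n,\gamma) \leq C n^{-1/2} (\EE|X_1|^4)^{1/2}$, as in \citep{Rio} for $d=1$ and in \citep{FSWW} for every $d$.
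\item With $p>2$ and $q=m=2$, we get
\[
W_p(\nu_n,\gamma) \leq C_p\, n^{-1/2}\big( (\EE|X_1|^{p+2})^{1/p} + (\EE|X_1|^4)^{1/2} \big),
\]
which for $d=1$ is the bound of \citep{Bobkov}.
\item With $p>2$, $q=0$ and $m = \min(4,p)-2$, we get the rate $n^{-1/2+1/p}$ under a moment of order $p$, known for $d=1$ from \citep{Sakhanenko}.
\end{itemize}
We do not treat the diffusion approximation results of \citep{Bonis15}, nor the general covariance matrices and explicit constants of \citep{FSWW}.

Several ingredients are borrowed. The process $Y$ is the Bayesian form \citep{EM} of Eldan's stochastic localization \citep{Eldan}. After a change of time, $u$ is the F\"ollmer drift, whose martingale property appears in \citep{Lehec}; martingale embeddings of this kind were applied to the Central Limit Theorem in \citep{EMZ}. Proposition~\ref{pro:transport}, the martingale estimate in its proof and the use of Bessel's inequality are due to \citep{FSWW}. Resampling a summand and then applying the inequalities of Jensen and Rosenthal follows \citep{Bonis15}. The $\tanh$ formula for a single sign is classical, see \citep{GSV}, and is equivalent to Barker's acceptance rule \citep{Barker}. Our contribution is to apply it to each summand, which gives \eqref{eq:intro}, and to estimate $u_t$ directly from there.

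Section~\ref{sec:notations} fixes the setting and recalls the classical inequalities we use. Section~\ref{sec:bounds} states a general bound and the two propositions behind it. The identity and the estimate of $u_t$ are proved in Section~\ref{sec:drift}, and the theorems follow in Section~\ref{sec:CLT}. The transport inequality is proved in Section~\ref{sec:technical}.

\section{Notations and definitions}
\label{sec:notations}

We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and scalar product, $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, and $\|U\|_r = (\EE|U|^r)^{1/r}$. The distance $W_p(\mu,\nu)$ is the infimum of $\|U-V\|_p$ over all pairs with $U \sim \mu$ and $V \sim \nu$. Throughout, $p \geq 2$ is fixed and $C_p$ is a constant which depends only on $p$ and may change from line to line.

We quote two inequalities, both with constants independent of $d$. By Rosenthal's inequality \citep{deAcosta,Pinelis}, independent vectors $U_1,\dots,U_n \in L^p$ satisfy
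\begin{equation}
\label{eq:rosenthal}
\EE\Big|\sum_{i} (U_i - \EE U_i)\Big|^p \leq C_p \bigg( \Big(\sum_{i} \EE|U_i|^2\Big)^{p/2} + \sum_{i} \EE|U_i|^p \bigg).
\end{equation}
By the inequalities of Burkholder--Davis--Gundy and Doob \citep{KS,MR}, a continuous martingale $N$ in $\RR^d$ with $N_0=0$ satisfies
\begin{equation}
\label{eq:bdg}
C_p^{-1}\|N_t\|_p^2 \leq \big\|[N]_t\big\|_{p/2} \leq C_p \|N_t\|_p^2,
\end{equation}
where $[N]$ is the sum of the quadratic variations of the coordinates.

From now on, $\xi_1,\dots,\xi_n \in L^p$ are independent centered vectors in $\RR^d$ with $\sum_i \EE[\xi_i\xi_i^T] = I_d$, and $\nu$ is the law of $S = \sum_i \xi_i$. Let $(\xi_i')_i$ be an independent copy of $(\xi_i)_i$. We call $(\xi_i,\xi_i')_{i \leq n}$ the sample and denote its law by $\pi$. The vectors $D_i = (\xi_i - \xi_i')/2$ are independent and symmetric, and
\begin{equation}
\label{eq:cov}
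\sum_{i} \EE[D_iD_i^T] = \tfrac12 I_d.
\end{equation}

Let $B$ be a standard Brownian motion in $\RR^d$, independent of the sample. Set $Y_t = tS + B_t$, $\FF_t = \sigma(Y_s, s \leq t)$ and
\[
a_t = \EE[S \mid \FF_t], \qquad u_t = \EE[S - B_t \mid \FF_t] = (1+t)a_t - Y_t.
\]
Given the sample, $Y$ is a Brownian motion with drift $S$. By the Cameron--Martin formula and Bayes' rule, the conditional law of the sample given $\FF_t$ therefore has a density with respect to $\pi$ proportional to
\begin{equation}
\label{eq:bayes}
\exp\big(\ip{S}{Y_t} - t|S|^2/2\big).
\end{equation}
Here $Y_t$ is held fixed and $S$ is a function of the sample. For $t>0$, this weight is at most $\exp(|Y_t|^2/(2t))$. It involves the path only through $Y_t$, so the two definitions of $u_t$ agree.

\section{Bounds for Wasserstein distances}
\label{sec:bounds}

All cases of Theorem~\ref{thm:CLT} come from one inequality. Let $\varphi(x) = \min(|x|,|x|^2)$.

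\begin{theorem}
\label{thm:main}
In the setting of Section~\ref{sec:notations},
\[
W_p(\nu,\gamma) \leq C_p \bigg( \Big(\sum_{i} \EE[\varphi(\xi_i)^2]\Big)^{1/2} + \Big(\sum_{i} \EE[\varphi(\xi_i)^p]\Big)^{1/p} \bigg).
\]
\end{theorem}

The proof combines two propositions. The first is Proposition~3.2 of \citep{FSWW}, for identity covariance and after a change of time.

\begin{proposition}
\label{pro:transport}
We have
\[
W_p(\nu,\gamma)^2 \leq C_p \int_0^\infty \frac{\|u_t\|_p^2}{(1+t)^3}\, dt.
\]
\end{proposition}

The second takes the place of the Hermite expansion and of the estimates of its terms.

\begin{proposition}
\label{pro:drift}
Let $t>0$, $b_i = t|D_i|^2$ and $c_i = \min(1,b_i)$. Then
\[
\|u_t\|_p^2 \leq C_p \bigg( \sum_{i} \EE[|D_i|^2 c_i] + \Big(\sum_{i} \EE[|D_i|^p c_i^{p/2}]\Big)^{2/p} + \sum_{i} \EE[b_i c_i^2] \bigg).
\]
\end{proposition}

\section{Bound on the drift: proof of Proposition~\ref{pro:drift}}
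\label{sec:drift}

Fix $t>0$ and set
\[
\theta_i = \ip{D_i}{B_t} + b_i, \qquad T_i = D_i \tanh\theta_i.
\]

\begin{lemma}
\label{lem:tanh}
For every $i$, $\EE[\xi_i \mid \FF_t] = 2\,\EE[T_i \mid \FF_t]$.
\end{lemma}

\begin{proof}
Since $\xi_i'$ is centered and independent of $Y$, we have $\EE[\xi_i \mid \FF_t] = 2\,\EE[D_i \mid \FF_t]$. Let $R = S - D_i$. Then $\theta_i = \ip{D_i}{Y_t - tR}$, and the weight \eqref{eq:bayes} equals $Ke^{\theta_i}$, where
\[
K = \exp\big(\ip{R}{Y_t} - t|R|^2/2 - t|D_i|^2/2\big).
\]
As $e^{\theta}(1-\tanh\theta) = 1/\cosh\theta$, the vector $\EE[D_i - T_i \mid \FF_t]$ is a multiple of
\[
\int \frac{D_i\, K}{\cosh\theta_i}\, d\pi,
\]
with $Y_t$ held fixed. Exchanging $\xi_i$ and $\xi_i'$ preserves $\pi$, $R$ and $K$, and changes the signs of $D_i$ and $\theta_i$. Hence the integral vanishes.
\end{proof}

Summing over $i$ gives $u_t = \EE[2\sum_i T_i - B_t \mid \FF_t]$, and hence \eqref{eq:intro}. Let $\Et$ denote the expectation over the sample with $B_t$ held fixed. By Jensen's inequality, $\|u_t\|_p \leq 2I_1 + I_2$, where
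\[
I_1 = \Big\|\sum_i (T_i - \Et T_i)\Big\|_p, \qquad I_2 = \Big\|2\sum_i \Et T_i - B_t\Big\|_p.
\]

We need two one-dimensional estimates. With $g_i = \tanh\theta_i - \ip{D_i}{B_t} - c_i$, they read
\begin{equation}
\label{eq:scalar}
\EE[|T_i|^p \mid D_i]^{2/p} \leq C_p |D_i|^2 c_i, \qquad \EE[|g_i|^p \mid D_i]^{2/p} \leq C_p\, b_i c_i^2.
\end{equation}
To check them, note that given $D_i$, the variable $\ip{D_i}{B_t}$ is centered Gaussian with variance $b_i$.
\begin{itemize}
\item If $b_i \leq 1$, then $\EE[|\theta_i|^{3p} \mid D_i]^{1/(3p)} \leq C_p\sqrt{b_i}$. Use $|\tanh\theta_i| \leq |\theta_i|$ and $|g_i| = |\tanh\theta_i - \theta_i| \leq |\theta_i|^3$.
\item If $b_i > 1$, use $|\tanh\theta_i| \leq 1$ and $|g_i| \leq 2 + |\ip{D_i}{B_t}|$.
\end{itemize}
Moreover, if $f$ is a function of the independent pair $(D_i,B_t)$, Minkowski's integral inequality gives
\begin{equation}
\label{eq:minkowski}
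\big\|\Et|f|^2\big\|_{p/2} \leq \EE\big[\EE[|f|^p \mid D_i]^{2/p}\big].
\end{equation}

\subsection*{Bounding $I_1$}

Given $B_t$, the vectors $T_i$ are independent. Applying \eqref{eq:rosenthal} under $\Et$ and then averaging over $B_t$, we get
\[
I_1^2 \leq C_p \bigg( \sum_i \big\|\Et|T_i|^2\big\|_{p/2} + \Big(\sum_i \EE|T_i|^p\Big)^{2/p} \bigg).
\]
By \eqref{eq:minkowski} and \eqref{eq:scalar}, this is bounded by the first two terms of Proposition~\ref{pro:drift}.

\subsection*{Bounding $I_2$}

By \eqref{eq:cov}, $B_t = 2\sum_i \Et[D_i\ip{D_i}{B_t}]$, and $\EE[D_ic_i] = 0$ by symmetry. Therefore
\[
2\sum_i \Et T_i - B_t = 2\sum_i \Et[D_i g_i].
\]
For every unit vector $v$, the Cauchy--Schwarz inequality and \eqref{eq:cov} give the Bessel bound
\[
\Big(\sum_i \Et[\ip{v}{D_i} g_i]\Big)^2 \leq \Big(\sum_i \EE[\ip{v}{D_i}^2]\Big)\Big(\sum_i \Et[g_i^2]\Big) = \frac12 \sum_i \Et[g_i^2].
\]
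Taking the supremum over $v$ and using \eqref{eq:minkowski} and \eqref{eq:scalar}, we obtain
\[
I_2^2 \leq 2\sum_i \big\|\Et[g_i^2]\big\|_{p/2} \leq C_p \sum_i \EE[b_ic_i^2].
\]
This is the third term, and Proposition~\ref{pro:drift} is proved. \qed

\section{Proofs of Theorems~\ref{thm:CLT} and \ref{thm:main}}
\label{sec:CLT}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We insert Proposition~\ref{pro:drift} in Proposition~\ref{pro:transport}. For the first two terms, we use
\[
|D_i|^2c_i \leq (1+t)\,\varphi(D_i)^2 \qquad \text{and} \qquad \int_0^\infty \frac{dt}{(1+t)^2} = 1.
\]
For the third, we either bound $c_i$ by $1$, or bound $(1+t)^{-3}$ by $t^{-3}$ and substitute $b = t|D_i|^2$. This gives
\begin{align*}
\int_0^\infty \frac{b_ic_i^2}{(1+t)^3}\,dt
&\leq \min\bigg( |D_i|^2 \int_0^\infty \frac{t\,dt}{(1+t)^3},\; |D_i|^4 \int_0^\infty \frac{\min(1,b^2)}{b^2}\,db \bigg) \\
&= \min\big(\tfrac12|D_i|^2,\, 2|D_i|^4\big) \leq 2\,\varphi(D_i)^2.
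\end{align*}
Hence
\[
W_p(\nu,\gamma)^2 \leq C_p \bigg( \sum_i \EE[\varphi(D_i)^2] + \Big(\sum_i \EE[\varphi(D_i)^p]\Big)^{2/p} \bigg).
\]
Finally, $|D_i| \leq \max(|\xi_i|,|\xi_i'|)$, so $\EE[\varphi(D_i)^r] \leq 2\,\EE[\varphi(\xi_i)^r]$ for $r \in \{2,p\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Since $q$ and $m$ lie in $[0,2]$ and $p \geq 2$, we have $\varphi(x)^p \leq |x|^{p+q}$ and $\varphi(x)^2 \leq |x|^{2+m}$. Theorem~\ref{thm:main} with $\xi_i = X_i/\sqrt n$ thus gives
\begin{multline*}
W_p(\nu_n,\gamma) \leq C_p\, n^{-1/2} \bigg( n^{-q/(2p)} \Big(\sum_{i} \EE|X_i|^{p+q}\Big)^{1/p} \\
+ n^{-m/4} \Big(\sum_{i} \EE|X_i|^{2+m}\Big)^{1/2} \bigg).
\end{multline*}
The result follows because the $r_i$ are nonnegative.
\end{proof}

\section{Technical results: proof of Proposition~\ref{pro:transport}}
\label{sec:technical}

We first check that $a$ and $u$ are continuous martingales starting from $0$. The martingale property is clear for $a$. It holds for $u$ because $B_t - B_s$ is centered and independent of $\FF_s$ for $s<t$. By \eqref{eq:bayes} and dominated convergence, $a$ has a version which is continuous on $(0,\infty)$. The law of $(Y_s)_{s \leq 1}$ is absolutely continuous with respect to the Wiener measure, so $\bigcap_{t>0}\FF_t$ is trivial by Blumenthal's zero--one law. Backward martingale convergence then gives $a_t \to \EE S = 0$ as $t \to 0$. Thus $a$ and $u$ are continuous on $[0,\infty)$, and they remain martingales under the usual augmentation of the filtration. Also, $S = \lim_{t \to \infty} Y_t/t$ almost surely, so $a_t \to S$ in $L^p$ as $t \to \infty$.

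Define the continuous martingales
\[
M_t = \int_0^t \frac{du_s}{1+s}, \qquad G_t = a_t - M_t.
\]
Since $a_t = (u_t + Y_t)/(1+t)$, integration by parts gives
\[
dG_t = \frac{dY_t - a_t\,dt}{1+t}.
\]
The process $Y$ has the same quadratic covariations as $B$, so those of $G$ are deterministic:
\[
[G^j,G^k]_t = \delta_{jk}\int_0^t \frac{ds}{(1+s)^2} = \delta_{jk}\,\frac{t}{1+t}.
\]
By L\'evy's characterization of Brownian motion, $G_t$ is centered Gaussian with covariance $\frac{t}{1+t}I_d$. As $t \to \infty$, the laws of $a_t$ and $G_t$ converge in $W_p$ to $\nu$ and $\gamma$. Hence
\[
W_p(\nu,\gamma) \leq \sup_{t>0}\|a_t - G_t\|_p = \sup_{t>0}\|M_t\|_p.
\]
By Fubini's theorem, for every $t$,
\[
[M]_t \leq \int_0^\infty \frac{d[u]_s}{(1+s)^2} = 2\int_0^\infty \frac{[u]_s}{(1+s)^3}\,ds.
\]
Applying \eqref{eq:bdg} to $M$, then Minkowski's inequality, then \eqref{eq:bdg} to $u$, we conclude that
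\[
\|M_t\|_p^2 \leq C_p \int_0^\infty \frac{\|[u]_s\|_{p/2}}{(1+s)^3}\,ds \leq C_p \int_0^\infty \frac{\|u_s\|_p^2}{(1+s)^3}\,ds.
\]
This proves Proposition~\ref{pro:transport}. \qed

\end{document}
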